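\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The critical number of cyclic groups of order $pq$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, the critical number $\mathsf{cr}(G)$
is the least $\ell$ for which the nonempty subset sums of any $\ell$
distinct nonzero elements cover $G$. Its determination was completed
by Freeze, Gao and Geroldinger, who showed that $\mathsf{cr}(G)=p+q-2$
when $G$ is cyclic of order $pq$, for primes with
$p+\lfloor 2\sqrt{p-2}\rfloor+1<q<2p$. We give a short proof by
working modulo the subgroup of order $p$ instead of the subgroup of
order $q$. For $p\ge 7$ the proof needs no upper bound on $q$.
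\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}

For a subset $S$ of an additive, finite abelian group $G$, write
$\Sigma(S)$ for the set of sums of the nonempty subsets of $S$. The
\emph{critical number} $\mathsf{cr}(G)$ is the least positive integer
$\ell$ such that $\Sigma(S)=G$ whenever $S\subset G\setminus\{0\}$ and
$|S|\ge\ell$.

The problem of finding $\mathsf{cr}(G)$ goes back to P.~Erd\H{o}s and
H.~Heilbronn \cite{EH}, and its history is told in \cite{Ba}. Suppose
that $|G|=pq$ with odd primes $p<q$. G.T.~Diderrich \cite{Di} showed
that $\mathsf{cr}(G)$ is $p+q-2$ or $p+q-1$, and that it takes the
smaller value if $q>2p$. J.R.~Griggs \cite{Gr} showed that it takes
the larger value if $q\le p+\lfloor2\sqrt{p-2}\rfloor+1$. M.~Freeze,
W.~Gao and A.~Geroldinger closed the gap (see \cite{FGG} and the
corrigendum \cite{FGGc}).

\begin{theorem}[Freeze--Gao--Geroldinger]\label{thmFGG}
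If $p,q$ are primes with $p+\lfloor2\sqrt{p-2}\rfloor+1<q<2p$, then
the cyclic group of order $pq$ has critical number $p+q-2$.
\end{theorem}

We give a new proof in the following form, which also includes
Diderrich's range $q>2p$ for all $p\ge7$.

\begin{theorem}\label{thmMain}
Let $p\ge7$ and $q>p+\lfloor2\sqrt{p-2}\rfloor+1$ be primes, and let
$G$ be cyclic of order $pq$. Then $\Sigma(S)=G$ for every
$S\subset G\setminus\{0\}$ with $|S|=p+q-2$.
\end{theorem}

The proof in \cite{FGG} follows Diderrich and splits $S$ along the
cosets of the subgroup of order $q$. It treats parts of size one, two,
three, and at least four differently, and it estimates the
``collapse'' of representations in the quotient by means of
Diderrich's addition theorem for arithmetic progressions. We split $S$
along the cosets of the subgroup of order $p$. There are now so many
cosets that, if $S$ meets nearly all of them, many contain just one
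element of $S$, and such elements can be set aside at no cost. As a
result, the proof has three short cases, distinguished by the number
of cosets that $S$ meets. Neither collapses nor Diderrich's addition
theorem are needed.

Several ideas come from the earlier proofs. The general plan of
applying addition theorems both in a subgroup and in its quotient is
Diderrich's. The use of one extra summand in Proposition
\ref{propMiddle} adapts the set $D$ of \cite[Lemma 4.3]{FGG}, and
Proposition \ref{propAll} is a counterpart of \cite[Lemma 4.2 and
Proposition 4.6]{FGG}. Numbers and comparisons refer to the arXiv
version of \cite{FGG}; we have not seen the text of \cite{FGGc}.

\section{Notation and tools}\label{sec2}

Let $A,B$ be subsets of a finite abelian group. We write
$A+B=\{a+b\mid a\in A,\ b\in B\}$, we denote the sum of all elements
of $A$ by $\sigma(A)$, and we set
\[
\Sigma_k(A)=\{\sigma(C)\mid C\subset A,\ |C|=k\},\qquad
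\Sigma^\circ(A)=\Sigma(A)\cup\{0\}=\sum_{a\in A}\{0,a\}.
\]
We quote only two results, both classical theorems on groups of prime
order and both also used in \cite{FGG}. For the first see
\cite[Theorem 2.3]{Na}, and for the second see \cite{DH} or
\cite[Theorem 3.4]{Na}.

\begin{theorem}[Cauchy--Davenport]\label{CD}
Nonempty subsets $A_1,\dots,A_n$ of a group of prime order $\ell$
satisfy
\[
|A_1+\dots+A_n|\ge\min\Bigl\{\ell,\ 1+\sum_{i=1}^n(|A_i|-1)\Bigr\}.
\]
\end{theorem}

\begin{theorem}[Dias da Silva--Hamidoune]\label{DSH}
If $A$ is a subset of a group of prime order $\ell$ and
$1\le k\le|A|$, then
$|\Sigma_k(A)|\ge\min\{\ell,\ k(|A|-k)+1\}$.
\end{theorem}

By translation, both bounds remain true when each of the sets lies in
some coset of a fixed subgroup of order $\ell$ of a larger abelian
group.

The lower bound in Theorem \ref{thmFGG} comes from a standard example,
which we include in the following deduction.

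\begin{proof}[Proof of Theorem \ref{thmFGG}, assuming Theorem \ref{thmMain}]
For $p=2,3,5$ the hypothesis reads $3<q<4$, $6<q<6$, $9<q<10$,
respectively. So $p\ge7$, and Theorem \ref{thmMain} gives
$\mathsf{cr}(G)\le p+q-2$ for the cyclic group $G$ of order $pq$. Now
let $H$ be the subgroup of order $q$ and let $a\in G\setminus H$. The
$q-1$ nonzero elements of $H$, together with $p-2$ elements of $a+H$,
have no subset sum in $(p-1)a+H$. Hence $\mathsf{cr}(G)>p+q-3$.
\end{proof}

\section{The setting and the strategy}\label{sec3}

From now on, $p$, $q$, $G$ and $S$ are as in Theorem \ref{thmMain}.
Write $q-p=2k$. The integer $2k-1$ exceeds
$\lfloor2\sqrt{p-2}\rfloor$, hence it exceeds $2\sqrt{p-2}$, and
squaring gives $k(k-1)>p-\frac94$. Since $k(k-1)$ is even and $p$ is
odd, we get $k(k-1)\ge p-1\ge6$. Therefore
\begin{equation}\label{eqk}
k\ge3\qquad\text{and}\qquad k(k+1)+1\ge q.
\end{equation}

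Let $K\subset G$ be the subgroup of order $p$. A \emph{coset} always
means a coset of $K$, and a bar denotes the image of an element or a
set in $G/K$, a group of order $q$. We put
\[
S_0=S\cap K,\qquad T=S\setminus K,\qquad s=|\overline T|\le q-1.
\]
Since $|S_0|\le p-1$, we have $|T|\ge q-1$. Call an element of $T$
\emph{isolated} if its coset contains no other element of $T$. If $r$
is the number of isolated elements, then $r+2(s-r)\le|S|$, that is,
\begin{equation}\label{eqr}
r\ge 2k-2(q-1-s).
\end{equation}

The strategy is to set aside a subset $U\subset T$, to fill cosets
with sums from $S\setminus U$, and to move these cosets with sums from
$U$. More precisely, we look for $U$ and for integers $m,n$ with
$m+n>q$ such that
\begin{itemize}
\item[\bf 1.] $\Sigma(S\setminus U)$ contains at least $m$ cosets, and
\item[\bf 2.] $\Sigma^\circ(U)$ meets at least $n$ cosets.
\end{itemize}
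Then Theorem \ref{CD}, applied in $G/K$, shows that the subset
$\Sigma(S\setminus U)+\Sigma^\circ(U)$ of $\Sigma(S)$ contains every
coset. Thus $\Sigma(S)=G$.

\section{Proof of Theorem \ref{thmMain}}\label{sec4}

Define the \emph{weight} of a subset $U\subset T$ by
\[
w(U)=|U|+|\overline{T\setminus U}|.
\]
Then $w(\emptyset)=s$ and $w(T)=|T|\ge q-1$. Adding an element
$t\in T\setminus U$ to $U$ leaves the weight unchanged if $t$ is the
only element of $T\setminus U$ in its coset, and raises it by one
otherwise.

\begin{lemma}\label{lemFill}
If $U\subsetneq T$ and $w(U)\le q-1$, then $\Sigma(S\setminus U)$
contains the coset $\sigma(\overline{T\setminus U})$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_d$ be the nonempty intersections of $T\setminus U$
with the cosets, so that $d=|\overline{T\setminus U}|\ge1$. The sumset
\[
B_1+\dots+B_d+\sum_{a\in S_0}\{0,a\}
\]
lies in $\Sigma(S\setminus U)$ and in the coset
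$\sigma(\overline{T\setminus U})$. It fills this coset by Theorem
\ref{CD}, because
\[
1+\sum_{i=1}^d(|B_i|-1)+|S_0|=1+|S|-w(U)\ge p.\qedhere
\]
\end{proof}

\begin{proposition}\label{propAll}
If $s=q-1$, then $\Sigma(S)=G$.
\end{proposition}

\begin{proof}
By \eqref{eqr}, there is a set $U$ of $2k$ isolated elements. We have
$w(U)=s=q-1$, and $U\ne T$ since $2k<q-1$. So Lemma \ref{lemFill}
gives {\bf 1} with $m=1$. The set $\overline U\cup\{\overline0\}$ has
$2k+1$ elements, so $\Sigma_k(\overline U\cup\{\overline0\})=G/K$ by
Theorem \ref{DSH} and \eqref{eqk}. This gives {\bf 2} with $n=q$.
\end{proof}

\begin{proposition}\label{propMiddle}
If $3\le s\le q-2$, then $\Sigma(S)=G$.
\end{proposition}

\begin{proof}
By \eqref{eqk} and \eqref{eqr}, we have $r\ge4$ if $s=q-2$, and
$r\ge2$ if $s=q-3$. For any $b\in T$, among any three distinct cosets
there is one different from $\pm\overline b$. Hence we can choose
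$b,c\in T$ with $\overline c\ne\pm\overline b$, such that both are
isolated if $s=q-2$, and $b$ is isolated if $s=q-3$. As $w(\{b,c\})$
is $s$ plus the number of non-isolated elements among $b,c$, we have
$w(\{b,c\})\le q-2$ in every case.

Let $U$ be maximal under inclusion subject to
$\{b,c\}\subset U\subset T$ and $w(U)\le q-2$. Then $U\ne T$, so
$D=\overline{T\setminus U}$ is nonempty. For every
$t\in T\setminus U$, maximality forces
\[
w(U)=q-2,\qquad w(U\cup\{t\})=q-1,\qquad
\overline{T\setminus(U\cup\{t\})}=D.
\]
In particular $U\cup\{t\}\ne T$. By Lemma \ref{lemFill}, the coset
$\sigma(D)$ is contained in $\Sigma(S\setminus(U\cup\{t\}))$, and so
$\Sigma(S\setminus U)$ contains both $\sigma(D)$ and
$\sigma(D)+\overline t$. Letting $t$ vary, we obtain {\bf 1} with
$m=|D|+1$.

The image of $\Sigma^\circ(U)$ in $G/K$ is
\[
\{\overline0,\overline b,\overline c,\overline b+\overline c\}
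+\sum_{u\in U\setminus\{b,c\}}\{\overline0,\overline u\},
\]
and the first summand has four elements. As $|U|+2\le q$, Theorem
\ref{CD} gives {\bf 2} with $n=|U|+2$ (the same count appears in
\cite[Lemma 2.9]{GQWW}). Finally, $m+n=w(U)+3=q+1$.
\end{proof}

\begin{proposition}\label{propFew}
If $s\le2$, then $\Sigma(S)=G$.
\end{proposition}

\begin{proof}
The set $T$ lies in two cosets, each of size $p<q-1\le|T|$. So we can
choose $U\subset T$ with $|U|=q-1$ such that $T\setminus U$ lies in
one coset. Theorem \ref{CD}, applied to the sets
$\{\overline0,\overline u\}$ with $u\in U$, gives {\bf 2} with $n=q$.

The disjoint sets $T\setminus U$ and $S_0\cup\{0\}$ each lie in one
coset, and together they have $p\ge7$ elements. Call the larger one
$X$ and the other one $Y$. Then $|X|\ge4$, and Theorem \ref{DSH} yields
\[
|\Sigma_2(X)|\ge\min\{p,\ 2|X|-3\}\ge\min\{p,\ |X|+1\}.
\]
If $Y$ is empty, then $|X|=p$ and $\Sigma_2(X)$ is a full coset.
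Otherwise $\Sigma_2(X)+Y$ is a full coset, by Theorem \ref{CD}. In
both cases the elements of this coset are sums of at least two
distinct elements of $(S\setminus U)\cup\{0\}$, so they lie in
$\Sigma(S\setminus U)$. This gives {\bf 1} with $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Since $s\le q-1$, one of Propositions \ref{propAll}, \ref{propMiddle}
and \ref{propFew} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ba}
B.~Bajnok, \emph{Additive Combinatorics: A Menu of Research Problems},
CRC Press, 2018; arXiv:1705.07444.

\bibitem{DH}
J.A.~Dias da Silva and Y.O.~Hamidoune, \emph{Cyclic spaces for
Grassmann derivatives and additive theory}, Bull. London Math. Soc.
\textbf{26} (1994), 140--146.

\bibitem{Di}
G.T.~Diderrich, \emph{An addition theorem for abelian groups of order
$pq$}, J. Number Theory \textbf{7} (1975), 33--48.

\bibitem{EH}
P.~Erd\H{o}s and H.~Heilbronn, \emph{On the addition of residue
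classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{FGG}
M.~Freeze, W.~Gao and A.~Geroldinger, \emph{The critical number of
finite abelian groups}, J. Number Theory \textbf{129} (2009),
2766--2777; arXiv:0810.3223.

\bibitem{FGGc}
M.~Freeze, W.~Gao and A.~Geroldinger, \emph{Corrigendum to ``The
critical number of finite abelian groups''}, J. Number Theory
\textbf{152} (2015), 205--207.

\bibitem{Gr}
J.R.~Griggs, \emph{Spanning subset sums for finite abelian groups},
Discrete Math. \textbf{229} (2001), 89--99.

\bibitem{GQWW}
D.~Guo, Y.~Qu, G.~Wang and Q.~Wang, \emph{Extremal incomplete sets in
finite abelian groups}, arXiv:1101.4715.

\bibitem{Na}
M.B.~Nathanson, \emph{Additive Number Theory: Inverse Problems and the
Geometry of Sumsets}, Graduate Texts in Mathematics 165, Springer,
1996.

\end{thebibliography}

\end{document}
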